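\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{tw}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Gi}{\Gamma_{in}}
\newcommand{\Go}{\Gamma_{out}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\sB}{\mathsf B}
\newcommand{\sM}{\mathsf M}
\newcommand{\Wo}{\mathring W^1_2}
\newcommand{\D}{\mathbf D}

\begin{document}
\begin{center}
{\bf\large Compressible perturbations of Poiseuille flow at arbitrary\\ Reynolds and Mach numbers: stability and resonance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We study steady strong solutions of the barotropic Navier--Stokes system near Poiseuille flow in a finite three dimensional pipe with slip and inflow conditions. Mucha and Piasecki constructed such solutions when the viscosity dominates the shear. We show that it is enough for the pipe to be short compared with the slip length. The Reynolds and Mach numbers are then arbitrary, and the profile may be transonic. We also show that a restriction of some kind is unavoidable. For any viscosities and any positive wall friction there is a smooth pipe in which, however large the inflow friction, local uniqueness and the linear estimate both fail at some flux.

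\section{Introduction}

Regular steady flows of a viscous gas through a domain with an inlet are known mainly as perturbations of explicit solutions. Constant flows are treated in \cite{KK,P,GJZ}, and heat conduction is included in \cite{PP}. Poiseuille flow in a pipe was studied by Mucha and Piasecki \cite{MP}, who assumed that the viscosity is large. Later results on planar compressible shear flows, by Yang \cite{Y} and by Chen, Ju and Pu \cite{CJP}, contain an assumption of the same kind. In two simpler settings none is needed: for one dimensional isentropic flow \cite{MZ}, and for incompressible Couette--Poiseuille flow without reversal in a plane channel \cite{GGKRS}. This suggests that the theorem of \cite{MP} might hold for all viscosities. We prove that it holds at all Reynolds and Mach numbers under a geometric condition, and that it is false in general.

Let $\Omega=(0,L)\times\Omega_0$, where $\Omega_0\subset\mathbb R^2$ is a smooth bounded domain. The axial variable is $x$. The boundary $\Gamma$ consists of the inlet $\Gi=\{x=0\}$, the outlet $\Go=\{x=L\}$ and the wall $\Gamma_0$. The system is
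\begin{equation}\label{main}
\begin{array}{lcl}
\rho v\cdot\nabla v-\mu\Delta v-(\mu+\nu)\nabla\dv v+\nabla\pi(\rho)=\rho F&\mbox{in}&\Omega,\\
\dv(\rho v)=0&\mbox{in}&\Omega,\\
2\mu\,n\cdot\D(v)\cdot\tau_k+f\,v\cdot\tau_k=b_k,\quad k=1,2,&\mbox{on}&\Gamma,\\
n\cdot v=d&\mbox{on}&\Gamma,\\
\rho=\rho_{in}&\mbox{on}&\Gi .
\end{array}
\end{equation}
Here $\D$ is the symmetric gradient, $\pi\in C^1$ and $\gamma=\pi'(1)>0$. We assume $\mu>0$ and $\mu+\nu>0$, which covers the physical range $3\nu+2\mu\ge0$. The friction $f$ takes nonnegative constant values $f_0,f_{in},f_{out}$ on $\Gamma_0,\Gi,\Go$.

For each $U>0$ there are a unique function $V$ on $\Omega_0$ and a unique constant $g$ with
\begin{equation}\label{pois}
-\mu\Delta V=g,\qquad \mu\partial_nV+f_0V=0\ \mbox{ on }\partial\Omega_0,\qquad \int_{\Omega_0}V=U|\Omega_0| .
\end{equation}
By the maximum principle $V>0$ on $\overline\Omega_0$, see \cite[Lemma 1]{MP}. The Poiseuille flow $\bar V=Ve_1$, $\rho=1$ solves (\ref{main}) with $F=ge_1$ and its own boundary values. We refer to $U$ as the flux.

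Fix $p>3$. A solution $v\in W^2_p$ is $C^1$ up to the edges of $\Omega$, so the boundary data must be compatible there. We therefore assume that $(b_k,d)$ are the boundary values, in the sense of $(\ref{main})_{3,4}$, of some $v_0\in W^2_p$ tangent to $\Gamma_0$, and we put
$$
D_0=\|F-ge_1\|_{L_p}+\|v_0-\bar V\|_{W^2_p}+\|\rho_{in}-1\|_{W^1_p(\Gi)} .
$$
We call $\bar V$ \emph{stable} if there are $C,r>0$ such that, whenever $D_0$ is small enough, (\ref{main}) has a solution with
\begin{equation}\label{est}
\|v-\bar V\|_{W^2_p}+\|\rho-1\|_{W^1_p}\le CD_0,
\end{equation}
and has no other solution for which the left side is at most $r$. These constants may depend on all the parameters.

\begin{tw}\label{t1}
{\rm(a)} For every $A>0$ there is $\kappa$, depending only on $\Omega_0$, $\nu/\mu$ and $A$, with the following property. If $L\le A$, $f_0\le A\mu$, $f_{in}\ge\max V$ and
\begin{equation}\label{cond}
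\mu\ge\kappa Lf_0,
\end{equation}
then $\bar V$ is stable, for every flux $U>0$, every pressure law and every $f_{out}\ge0$.

{\rm(b)} Let $f_0>0$, and fix $\Omega,\mu,\nu,\pi,f_{in},f_{out}$ arbitrarily. Then $\bar V$ is stable for all $U>0$ outside a set which is finite in every bounded interval.
\end{tw}

\begin{tw}\label{t2}
Let $\mu>0$, $\nu>-\mu$ and $f_0>0$ be given. There exist a smooth simply connected $\Omega_0$, a length $L$, numbers $0<U_-<U_+$ and $\gamma_0$, and a force $F_0\in L_\infty$ with the following property. Let $\pi'(1)\ge\gamma_0$, $f_{out}\ge0$ and $f_{in}\ge\frac12\max V_{U_+}$. Then there is $U_*\in(U_-,U_+)$ such that:

{\rm(i)} for some sequence $U_j\to U_*$, the system (\ref{main}) with exactly the data of the flow $\bar V_{U_j}$ has a second solution, and these solutions tend to $(\bar V_{U_*},1)$ in $W^2_p\times W^1_p$;

{\rm(ii)} for every $C$ and all sufficiently small $t\ne0$, the system (\ref{main}) with the boundary data of $\bar V_{U_*}$ and the force $ge_1+tF_0$ has no solution satisfying (\ref{est}).
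\end{tw}

Some comments are in order. In \cite{MP} the term $\int(u\cdot\nabla\bar V)\cdot u$ is absorbed by the dissipation. This requires $\|\nabla V\|_{L_\infty}\lesssim\mu$, so for $f_0>0$ the constant in their viscosity condition depends on the flux, and the Reynolds number is bounded. Condition (\ref{cond}) involves neither the flux nor the sound speed. In a given pipe it holds once the slip length $\mu/f_0$ is large. For given $\mu,\nu,f_0$ it holds in all sufficiently short pipes, even if the profile is strongly sheared.

Theorem \ref{t2} shows that the viscosity hypothesis of \cite{MP} cannot be deleted, and that the exceptional set in part (b) can be nonempty. The fluxes $U_*$ stay in a fixed interval as $f_{in}\to\infty$. Hence no lower bound on $f_{in}$ which is locally bounded in $U$ can replace that hypothesis. Our pipe is long, thin and finely ribbed. We do not know whether a circular pipe can have exceptional fluxes, nor whether the condition on $f_{in}$ in part (a) is needed.

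Both theorems reduce to the question whether the linearized operator has a kernel. For part (a) we test the equations with fields built from the displacement of fluid particles, which makes the convective and pressure terms exact derivatives. For planar incompressible flow this amounts to dividing the stream function by the profile, an idea of McLeod \cite[Chapter 10]{HM}, see also \cite{GGKRS}. Weighted multipliers in short channels were used by Guo and Nguyen \cite{GN}. For Theorem \ref{t2} we reduce the problem, by four successive limits, to a scalar evolution equation in $x$, and show that its fundamental solution changes sign. One of the limits is a thin domain limit of the type studied in \cite{IRS}, and another is the elliptic regularization of Lions \cite{LM}. The reflection at the ends of the pipe comes from \cite{MP}, the use of the effective flux from \cite{NP}, and contraction in a weaker norm from \cite{BdV}.

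Section 2 introduces the linearized operator. In Section 3 we prove its injectivity and solve the linear system. Theorem \ref{t1} is proved in Section 4 and Theorem \ref{t2} in Section 5. A spectral lemma is postponed to the Appendix.

We write $u=(u_1,u_\perp)$ for the axial and transverse parts of a field, and $u(x)$ for its trace on a cross-section. The norms of $L_2(\Omega)$ and $W^1_2(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_1$. The corresponding norms on $\Omega_0$ are $|\cdot|_0$ and $|\cdot|_1$. The space $\Wo$ consists of the $W^1_2$ functions with zero trace.

\section{Preliminaries}

\subsection{Reformulation of the problem}

Let $\mathcal W$ be the space of $u\in W^2_p$ satisfying $(\ref{main})_{3,4}$ with zero data. Put $u_0=v_0-\bar V$, $v=\bar V+u_0+u$, $\tilde u=u_0+u$ and $\rho=1+w$. Then (\ref{main}) becomes
\begin{equation}\label{sys}
\mathcal L(u,w)=\cF,\qquad v\cdot\nabla w+\dv u=\cG,\qquad u\in\mathcal W,\qquad w(0)=w_{in},
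\end{equation}
where $w_{in}=\rho_{in}-1$ and
\begin{align*}
\mathcal L(u,w)&=Vu_x+(u_\perp\cdot\nabla V-gw)e_1-\mu\Delta u-(\mu+\nu)\nabla\dv u+\gamma\nabla w,\\
\cF&=(1+w)(F-ge_1)-\mathcal L(u_0,0)-\tilde u\cdot\nabla\tilde u-w\,v\cdot\nabla v-\nabla[\pi(1+w)-\gamma w],\\
\cG&=-\dv u_0-w\dv\tilde u .
\end{align*}
The term $gwe_1$ need not be small, so we keep it in $\mathcal L$.

\subsection{The linearized operator}

Let $\cV=\{u\in W^1_2: u\cdot n=0\mbox{ on }\Gamma\}$. For $u\in\cV$ put $w=-V^{-1}\int_0^x\dv u$, so that $Vw_x+\dv u=0$ and $w(0)=0$. Define
\begin{align*}
a(u,\varphi)&=\int_\Omega\big(2\mu\D u:\D\varphi+\nu\dv u\dv\varphi\big)+f_0\int_{\Gamma_0}u\cdot\varphi,\\
\cI(\varphi)&=\int_\Omega\big(Vu_x\cdot\varphi+(u_\perp\cdot\nabla V)\varphi_1-\gamma w\dv\varphi\big),\\
\langle\mathcal A_Uu,\varphi\rangle&=a(u,\varphi)+\cI(\varphi)-g\int_\Omega w\varphi_1+\int_{\Gi\cup\Go}f\,u\cdot\varphi,\qquad\varphi\in\cV .
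\end{align*}
We call $U$ \emph{resonant} if $\mathcal A_U:\cV\to\cV^*$ has a nontrivial kernel. Integration by parts gives
\begin{equation}\label{ene}
\begin{aligned}
\langle\mathcal A_Uu,u\rangle=a(u,u)&+\int_{\Gi}\Big(f_{in}-\frac V2\Big)|u|^2+\int_{\Go}\Big(\Big(f_{out}+\frac V2\Big)|u|^2+\frac\gamma2Vw^2\Big)\\
&+\int_\Omega(u_\perp\cdot\nabla V-gw)u_1 .
\end{aligned}
\end{equation}
For $u\in\cV$ we have $\int\nabla_\perp u_1\cdot\partial_xu_\perp=\int\partial_xu_1\dv_\perp u_\perp$, and therefore
\begin{equation}\label{korn}
2\|\D u\|^2=\|\nabla u_1\|^2+\|\partial_xu_\perp\|^2+\|\dv u\|^2+\big(2\|\D_\perp u_\perp\|^2-\|\dv_\perp u_\perp\|^2\big).
\end{equation}
The last bracket is nonnegative. Together with Korn's inequality on the cross-sections this yields
\begin{equation}\label{korn2}
a(u,u)\ge2\min(\mu,\mu+\nu)\|\D u\|^2,\qquad \|u\|_1\le C(\Omega_0)(\|\D u\|+\|u\|).
\end{equation}
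Thus $\langle\mathcal A_Uu,u\rangle\ge c\|u\|_1^2-C\|u\|^2$, and $\mathcal A_U$ is a Fredholm operator of index zero.

The resonant set transforms naturally under a change of units. Dilating the pipe by $l$ and multiplying the momentum equation by $k$ acts on the parameters as
\begin{equation}\label{scale}
(\mu,\nu,f,U,\gamma)\mapsto(kl\mu,\,kl\nu,\,kf,\,kU,\,k^2\gamma).
\end{equation}

\section{A priori bounds and solution of the linear system}

\subsection{Absence of resonance}

\begin{lem}\label{nores}
Under the assumptions of Theorem \ref{t1}{\rm(a)}, $U$ is not resonant.
\end{lem}

\begin{proof}
By (\ref{scale}) we may take $U=1$. Put $\alpha=f_0/\mu\in[0,A]$ and $\epsilon=\alpha L\le1/\kappa$. Constants in this proof depend only on $\Omega_0$, $\nu/\mu$ and $A$. The profile $V$ depends continuously on $\alpha$ in $C^2$, and elliptic estimates for (\ref{pois}) give
$$
c\le V\le C,\qquad\|\nabla V\|_{C^1}\le C\alpha,\qquad0\le g\le C\alpha\mu .
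$$
Let $\mathcal A_Uu=0$. We show that $u=0$ if $\epsilon$ is small. Set
$$
E^2=\mu\|u\|_1^2+|u(0)|_0^2+|u(L)|_0^2+\gamma|w(L)|_0^2,
$$
and let $E_0$ be the same quantity with $\|\D u\|$ in place of $\|u\|_1$.

\emph{Step 1: the energy identity.} We have $\|w\|+\|u_1\|\le CL\|\D u\|$ and, by (\ref{korn}), $\|u\|^2\le CL|u(0)|_0^2+CL^2\|\D u\|^2$. Hence (\ref{ene}) gives $E_0^2\le C\alpha\|u\|^2$ for small $\epsilon$. If $\mu\ge L/2$, the right side is at most $C\epsilon E_0^2$, so $u=0$. From now on $\mu<L/2$. Then
\begin{equation}\label{s1}
E\le CE_0,\qquad E^2\le C\alpha\|u\|^2,\qquad\sqrt\mu\,(\|u\|+\|w\|)\le CLE .
\end{equation}
In particular it suffices to prove $\|u\|^2\le CLE^2$. The viscous and gravity terms satisfy
\begin{equation}\label{visc}
|a(u,\varphi)|+\Big|g\int w\varphi_1\Big|\le CE\sqrt\mu\,\|\varphi\|_1 .
\end{equation}

\emph{Step 2: test fields which do not vanish at the ends.} Put $[\varphi]=\sqrt\mu\|\varphi\|_1+|\varphi(0)|_0+|\varphi(L)|_0$. We claim that
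\begin{equation}\label{ends}
|\cI(\varphi)|\le C\sqrt{1+\gamma}\,E\,[\varphi]\qquad\mbox{for all }\varphi\in W^1_2\mbox{ tangent to }\Gamma_0 .
\end{equation}
Let $l=\mu/(1+\gamma)$ and $\chi=(1-x/l)_++(1-(L-x)/l)_+$. On the support of $\chi$ we have $|\varphi(x)|_0\le[\varphi]$ and $|w(x)|_0\le CE/\sqrt\gamma$. Consequently $\|\chi\varphi\|\le C\sqrt l\,[\varphi]$ and $\|\chi\varphi\|_1\le C[\varphi]/\sqrt l$. The convective part of $\cI(\chi\varphi)$ is thus at most $CE[\varphi]$, and the pressure part is at most $C\sqrt\gamma E[\varphi]$. The field $(1-\chi)\varphi$ belongs to $\cV$ and vanishes at both ends. So the equation and (\ref{visc}) give $|\cI((1-\chi)\varphi)|\le CE\sqrt{\mu/l}\,[\varphi]$. This proves (\ref{ends}).

\emph{Step 3: small $\gamma$.} Test the equation with $(L-x)u$. The terms on $\Gi$ have a good sign, and $\sqrt\mu\|(L-x)u\|_1\le CLE$. For every $\gamma$ we obtain
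\begin{equation}\label{flux}
\int_\Omega\big(V|u|^2+2\gamma wu_1+\gamma Vw^2\big)\le CLE^2+C\epsilon\|u\|^2 .
\end{equation}
If $\gamma\le\frac12\min V^2$, the left side is at least $\frac12\int V|u|^2$, and we are done.

\emph{Step 4: large $\gamma$.} Let $\gamma\ge1$. Solve $\Delta\phi=w$ with $\phi=0$ at both ends and $\partial_n\phi=0$ on $\Gamma_0$. A sine expansion in $x$ gives $\|\nabla\phi\|_1\le C\|w\|$ and $\|\nabla\phi\|\le CL\|w\|$, whence $[\nabla\phi]\le C\sqrt L\|w\|$. Apply (\ref{ends}) to $\nabla\phi$ and integrate the term $Vu_x\cdot\nabla\phi$ by parts. This gives $\gamma\|w\|\le C(\sqrt{\gamma L}E+\|u\|)$, that is,
\begin{equation}\label{wl2}
\gamma\|w\|^2\le CLE^2+C\gamma^{-1}\|u\|^2 .
\end{equation}
Next put $\zeta=\int_0^xu_\perp$. Then
$$
\dv_\perp\zeta=-u_1-Vw,\qquad\sqrt\mu\|\zeta\|_1\le CLE,\qquad|\zeta(L)|_0\le\sqrt L\|u_\perp\|,\qquad\sqrt\mu|\zeta(L)|_1\le\sqrt LE .
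$$
With $\chi=(1-(L-x)/\mu)_+$, the field $\varphi=(0,\zeta-\chi\zeta(L))$ vanishes at both ends. It satisfies $\sqrt\mu\|\varphi\|_1\le C(LE+|\zeta(L)|_0)$ and
$$
\cI(\varphi)=-\int V|u_\perp|^2+\gamma\int w\big(u_1+Vw-\chi Vw(L)\big)+O(E|\zeta(L)|_0).
$$
The equation and (\ref{visc}) now give $\gamma\int wu_1\ge-C(\gamma\|w\|^2+LE^2+\sqrt LE\|u\|)$. Combining this with (\ref{flux}) and (\ref{wl2}), we find $\|u\|^2\le CLE^2+C(\epsilon+\gamma^{-1})\|u\|^2$. This settles all $\gamma$ above some constant.

\emph{Step 5: the remaining range $c\le\gamma\le C$.} Introduce the displacement $\xi$ by
$$
\xi(0)=0,\qquad\xi_x=u/V+\theta e_1,\qquad\theta=V^{-2}\zeta\cdot\nabla V .
$$
Direct differentiation shows that $V^2\xi_{xx}=Vu_x+(u_\perp\cdot\nabla V)e_1$ and $\dv\xi=-w$. Hence
$$
\cI(\varphi)=\int\big(V^2\xi_{xx}\cdot\varphi-\gamma w\dv\varphi\big),\qquad
2\cI(\xi_x)=|V\xi_x(L)|_0^2-|u(0)|_0^2+\gamma|w(L)|_0^2,
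$$
and $|V\xi_x(L)|_0\ge|u(L)|_0$. Test the equation with $u/V=\xi_x-\theta e_1\in\cV$. The friction at the ends contributes at least $|u(0)|_0^2$. The gravity term is $O(\epsilon E^2)$. Moreover
$$
a(u,u/V)=a(V^{-1/2}u,V^{-1/2}u)+O(\alpha\mu\|u\|_1\|u\|)\ge c\mu\|\D u\|^2-C\epsilon E^2 .
$$
Finally (\ref{ends}) gives $|\cI(\theta e_1)|\le C\alpha E(LE+|\zeta(L)|_0)$. For small $\epsilon$ we conclude that
\begin{equation}\label{key}
E\le C\alpha|\zeta(L)|_0 .
\end{equation}

Write $\zeta(L)=V^{-1}\nabla\phi+Z$, where $\dv(V^{-1}\nabla\phi)=-Vw(L)$ in $\Omega_0$ and $\partial_n\phi=0$ on $\partial\Omega_0$. Then $|\nabla\phi|_1\le CE$. The field $Z$ is solenoidal and tangent to $\partial\Omega_0$, and $\sqrt\mu|Z|_1\le CE$. For $\varphi=(0,(L-x)Z)$ we have
$$
\cI(\varphi)=\int_{\Omega_0}V|Z|^2-L\int_{\Omega_0}Vu_\perp(0)\cdot Z,\qquad[\varphi]\le C(E+|Z|_0).
$$
So (\ref{ends}) yields $|Z|_0\le CE$, and $|\zeta(L)|_0\le CE$. By (\ref{key}) we are done unless $\alpha\ge\alpha_0$, for some constant $\alpha_0>0$. For $\alpha\in[\alpha_0,A]$ the profile is not constant, so by compactness
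\begin{equation}\label{nonc}
|\gamma-V^2|_0\ge c .
\end{equation}

\emph{Step 6: a virial identity.} We now know that $[\xi_x]\le CE$. Integrating by parts in (\ref{ends}), we get
\begin{equation}\label{star}
\Big|\int_\Omega\big(V^2\xi_x\cdot\varphi_x+\gamma w\dv\varphi\big)\Big|\le CE[\varphi]
\end{equation}
for all $\varphi\in W^1_2$ tangent to $\Gamma_0$. Choose $\varphi=2(x-L)\xi_x+(-\xi_1,\xi_\perp)$. Then $\dv\varphi=2(L-x)w_x-w$, so $\int w\dv\varphi=0$. Also $\int V^2\xi_x\cdot\varphi_x=2\|u_\perp\|^2+L|u(0)|_0^2$. With $m=\xi_1(L)$ it follows that
\begin{equation}\label{vir}
\|u_\perp\|^2\le CE\big(E+\|u_\perp\|+|m|_0\big).
\end{equation}
Let $P=\gamma\int_0^Lw\,dx$, and let $\bar P$ be its mean over $\Omega_0$. Taking $\varphi=(0,Z)$ in (\ref{star}), with arbitrary $Z\in\Wo(\Omega_0)$, we get $|\nabla P|_{W^{-1}_2}\le CE$. By the inequality of Ne\v cas, $|P-\bar P|_0\le CE$. Taking $\varphi=xke_1$ with $k\in W^1_2(\Omega_0)$, we get
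\begin{equation}\label{mk}
\Big|\int_{\Omega_0}(V^2m+P)k\Big|\le CE\big(|k|_0+\sqrt\mu|k|_1\big).
\end{equation}
Since $\dv\xi=-w$, we have $m=-P/\gamma-\dv_\perp\int_0^L\xi_\perp\,dx$. For $k=\gamma-V^2$ the integral in (\ref{mk}) therefore equals $\gamma^{-1}\int Pk^2+O(\|u_\perp\|)$. By (\ref{nonc}), $|\bar P|\le C(E+\|u_\perp\|)$. Now take $k=m$, and note that $\sqrt\mu|m|_1\le CE$. This gives $|m|_0\le C(E+\|u_\perp\|)$.

By (\ref{vir}), $\|u_\perp\|\le CE$. Then (\ref{key}) reads $E\le C\alpha\sqrt LE\le C\sqrt{A\epsilon}\,E$, so $u=0$.
\end{proof}

\begin{lem}\label{disc}
If $f_0>0$, every bounded interval contains only finitely many resonant fluxes.
\end{lem}

\begin{proof}
Both $V$ and $g$ are proportional to $U$. Hence $\mathcal A_U=\mathcal A^0+U\mathcal A^1+U^{-1}\mathcal A^2$ is an analytic family of Fredholm operators of index zero. By the analytic Fredholm theorem it suffices to exclude resonance for small $U$.

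Suppose that $U_j\to0$, $\mathcal A_{U_j}u^j=0$ and $\|u^j\|_1=1$. Along a subsequence $u^j\rightharpoonup u$, and $U_jw^j\rightharpoonup\hat w=-(U/V)\int_0^x\dv u$ in $L_2$. Multiplying the equation by $U_j$ we see that $\nabla\hat w=0$, so $\hat w=0$. Then (\ref{ene}) gives $a(u^j,u^j)\to0$. This is impossible, because $a$ is coercive when $f_0>0$.
\end{proof}

\subsection{Solution of the linear system}

For $\hat v\in C^1(\overline\Omega)$ tangent to $\Gamma_0$ consider
\begin{equation}\label{lin}
\mathcal L(u,w)=\cF,\qquad\hat v\cdot\nabla w+\dv u=\cG,\qquad w(0)=w_{in},\qquad(u,w)\in\mathcal W\times W^1_p .
\end{equation}

\begin{lem}\label{linear}
{\rm(a)} Let $U$ be non-resonant and let $\|\hat v-\bar V\|_{C^1}$ be small. Then every solution of (\ref{lin}) satisfies
\begin{equation}\label{low}
\|u\|_1+\|w\|\le C\big(\|\cF\|_{\cV^*}+\|\cG\|+|w_{in}|_0\big).
\end{equation}
For $(\cF,\cG,w_{in})\in L_p\times W^1_p\times W^1_p(\Gi)$ a solution exists, and
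\begin{equation}\label{high}
\|u\|_{W^2_p}+\|w\|_{W^1_p}\le C\big(\|\cF\|_{L_p}+\|\cG\|_{W^1_p}+\|w_{in}\|_{W^1_p(\Gi)}\big).
\end{equation}
The constants do not depend on $\hat v$.

{\rm(b)} Let $F_0\in L_\infty$, let $\ell$ be a bounded functional on $L_2$, and let $I\subset(0,\infty)$ be a compact interval. Suppose that, for $U\in I$, the relations $\mathcal A_Uu=tF_0$ and $\ell(u)=0$ imply $(u,t)=0$. Replace $\cF$ in (\ref{lin}) by $\cF+tF_0$, with an unknown $t\in\mathbb R$, and add the condition $\ell(u)=\omega$. Then the conclusions of {\rm(a)} hold uniformly in $U\in I$, with $|t|$ added on the left and $|\omega|$ on the right.
\end{lem}

\begin{proof}
\emph{Transport.} The flow of $\hat v/\hat v_1$ defines a $C^1$ diffeomorphism of $\overline\Omega$ which turns $\hat v\cdot\nabla$ into a positive $C^1$ multiple of $\partial_x$. So for $k$ in a bounded set the problem $\hat v\cdot\nabla w+kw=R$, $w(0)=w_{in}$ is uniquely solvable, with uniform estimates in $L_2$ and in $W^1_p$.

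\emph{The estimate (\ref{low}).} The transport equation gives $\|w\|\le C(\|u\|_1+\|\cG\|+|w_{in}|_0)$ and
$$
\int w\dv u\le\|w\|\|\cG\|+C\|\dv\hat v\|_{L_\infty}\|w\|^2+C|w_{in}|_0^2 .
$$
Since $\dv\hat v$ is small, testing the momentum equation with $u$ gives (\ref{low}) with an additional term $C\|u\|$ on the right. If this term could not be dropped, there would be solutions with $\hat v^j\to\bar V$ in $C^1$, data tending to zero and $\|u^j\|=1$. We can pass to the limit in the weak forms of both equations, using test functions which vanish on $\Go$ for the second one. The limit is a nonzero element of $\ker\mathcal A_U$, a contradiction.

\emph{The estimate (\ref{high}).} Choose a smooth $\chi(x)>0$ with $\mu\chi'(0)=-f_{in}\chi(0)$ and $\mu\chi'(L)=f_{out}\chi(L)$. Then $\chi u_1=0$ and $\partial_x(\chi u_\perp)=0$ at both ends, and $\chi u$ still satisfies the homogeneous conditions on $\Gamma_0$. Reflect $\chi u_1$ oddly, and $\chi u_\perp$ and $\chi w$ evenly. We obtain $W^2_p$ and $W^1_p$ functions on the smooth manifold $(\mathbb R/2L\mathbb Z)\times\Omega_0$.

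On this manifold solve $\Delta\phi=\chi w-\mbox{const}$, $\partial_n\phi=0$. Put $k=\gamma/(2\mu+\nu)$ and $N=\|\cF\|_{L_p}+\|u\|_{W^1_p}+\|w\|_{L_p}$. The field $\chi u-k\nabla\phi$ is tangent to the boundary and solves the Lam\'e system with a right side bounded by $CN$ in $L_p$. Differentiating $\partial_n\phi=0$ along the boundary shows that the slip data of $\nabla\phi$ involve only $\nabla\phi$ itself. They are thus bounded by $CN$ in $W^{1-1/p}_p$. The elliptic estimates \cite{ADN} give $\|\chi u-k\nabla\phi\|_{W^2_p}\le CN$. Hence
$$
\|\dv u-kw\|_{W^1_p}\le CN,\qquad\|u\|_{W^2_p}\le C(N+\|w\|_{W^1_p}).
$$
Write the continuity equation as $\hat v\cdot\nabla w+kw=\cG-(\dv u-kw)$. The transport estimate and interpolation give (\ref{high}), also for $\|\hat v\cdot\nabla w\|_{W^1_p}$, with an additional term $C(\|u\|+\|w\|)$. This term is removed by (\ref{low}).

\emph{Existence.} Regard (\ref{lin}) as an operator on $\mathcal W\times\{w\in W^1_p:\hat v\cdot\nabla w\in W^1_p\}$. The estimate with the additional term remains valid as $\gamma$ decreases to $0$. So the operator stays semi-Fredholm and its index does not change. For $\gamma=0$ it is, up to compact terms, triangular. One diagonal entry is the transport operator, which is invertible. The other is the Lam\'e operator on $\mathcal W$. It has index zero by the reflection above, G\aa rding's inequality and elliptic regularity. Thus the index is zero, and injectivity gives surjectivity.

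In case (b) we add one unknown and one equation, which does not change the index. The same contradiction argument applies, with $U_j\to U\in I$ and $\|u^j\|+|t_j|=1$.
\end{proof}

\section{Contraction}

\emph{Proof of Theorem \ref{t1}.} By Lemmas \ref{nores} and \ref{disc} it is enough to show that a non-resonant flow is stable. Let $B_r$ be the closed ball of radius $r$ in $\mathcal W\times W^1_p$. For $(\hat u,\hat w)\in B_r$ let $\mathcal T(\hat u,\hat w)$ be the solution of (\ref{lin}) with $\hat v=\bar V+u_0+\hat u$ and with $\cF,\cG$ evaluated at $(\hat u,\hat w)$. Below, $o(1)$ tends to zero with $r+D_0$.

Since $W^1_p\subset L_\infty$, $\bar V\cdot\nabla\bar V=0$ and $\pi'$ is continuous,
$$
\|\cF\|_{L_p}+\|\cG\|_{W^1_p}\le CD_0+o(1)\big(\|\hat u\|_{W^2_p}+\|\hat w\|_{W^1_p}\big).
$$
By (\ref{high}), $\mathcal T$ maps $B_r$ into itself if $r$ is small and $D_0\ll r$, and any fixed point in $B_r$ satisfies (\ref{est}).

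The difference of two images $(u^i,w^i)$, $i=1,2$, solves (\ref{lin}) with $\hat v=\hat v^1$, $w_{in}=0$ and right sides
$$
\cF^1-\cF^2,\qquad\cG^1-\cG^2-(\hat u^1-\hat u^2)\cdot\nabla w^2 .
$$
Their norms in $\cV^*$ and $L_2$ are at most $o(1)(\|\hat u^1-\hat u^2\|_1+\|\hat w^1-\hat w^2\|)$. To see this, integrate the pressure term by parts, and use $W^1_2\subset L_6$ for the terms containing $F-ge_1$ and $\nabla w^2$. By (\ref{low}), $\mathcal T$ is a contraction in the norm of $W^1_2\times L_2$. The ball $B_r$ is complete in this norm, so $\mathcal T$ has exactly one fixed point in it. \qed

\section{Resonant pipes}

By (\ref{scale}) it suffices to prove Theorem \ref{t2} for $\mu=1$, arbitrary $\nu>-1$, and some $f_0>0$.

We shall meet several linear problems depending on a parameter $\lambda\in[\lambda_-,\lambda_+]$. Each has a set $\cS_\lambda$ of solutions $(u,t)$, closed under multiplication by real numbers, and a linear functional $\ell$. We say that such a family \emph{crosses} if every nonzero $(u,t)\in\cS_\lambda$ has $\ell(u)\ne0$, and if in addition $\pm t\,\ell(u)>0$ when $\lambda=\lambda_\pm$.

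This property passes from a limit problem to its approximations in the following sense. Suppose that every sequence of nonzero solutions of the approximate problems, with $\lambda_j\to\lambda$, can be normalized so that a subsequence of $(\ell(u^j),t_j)$ tends to $(\ell(u),t)$ for some nonzero $(u,t)\in\cS_\lambda$. If the limit family crosses, then so do all sufficiently close approximations. This follows at once by contradiction.

\subsection{The limit problem}

Let $h$ be a smooth positive function on $[0,Y]$, constant near both ends. Let $\beta>0$ and $y_*\in(0,Y)$. Define $V_h$ by
\begin{equation}\label{Vh}
-(hV_h')'+\beta V_h=\beta h,\qquad V_h'(0)=V_h'(Y)=0 .
\end{equation}
Then $\min h\le V_h\le\max h$. On $\cH=W^2_2(0,Y)\cap\Wo(0,Y)$ consider the bilinear forms
$$
\sB(\psi,\phi)=\int_0^Y\Big[h\Big(\frac{\psi'}h\Big)'\Big(\frac{\phi'}h\Big)'+\beta\frac{\psi'\phi'}{h^2}\Big],\qquad
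\sM(\psi,\phi)=\int_0^Y(V_h\psi'-V_h'\psi)\frac{\phi'}h .
$$
The form $\sB$ is coercive. The form $\sM$ is bounded on $W^1_2\times W^1_2$ and on $L_2\times\cH$. Moreover
\begin{equation}\label{mcl}
\sM\Big(\psi,\frac\phi{V_h}\Big)=\int_0^Y\frac{V_h^2}h\Big(\frac\psi{V_h}\Big)'\Big(\frac\phi{V_h}\Big)'
\end{equation}
is a scalar product on $\Wo$, and $\sB(\psi,\bar\psi/V_h)=\int(hV_h)^{-1}|\psi''|^2+O(\|\psi\|_{W^2_2}\|\psi\|_{W^1_2})$. Hence there is $s_0$, uniform for bounded $\beta$, such that
\begin{equation}\label{sect}
|(s\sM+\sB)(\psi,\bar\psi/V_h)|\ge c\big(|s|\,\|\psi\|_{W^1_2}^2+\|\psi\|_{W^2_2}^2\big)\quad\mbox{for }\re s\ge0,\ |s|\ge s_0 .
\end{equation}
Let $\cH_*=\{\phi\in\cH:\phi(y_*)=0\}$, and fix $\phi_*\in\cH$ with $\phi_*(y_*)=1$. Define $\Psi_s\in\cH$ and $\cN(s)$ by
\begin{equation}\label{N}
\Psi_s(y_*)=1,\qquad(s\sM+\sB)(\Psi_s,\phi)=\cN(s)\phi(y_*)\quad\mbox{for all }\phi\in\cH .
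\end{equation}
As $\sM$ is compact relative to $\sB$, both are meromorphic in $\mathbb C$ and regular at $0$. Applying (\ref{sect}) to $\Psi_s-\phi_*$, we get in the same region
\begin{equation}\label{Nb}
\|\Psi_s\|_{W^1_2}\le C,\qquad\|\Psi_s\|_{W^2_2}\le C|s|^{1/2},\qquad|\cN(s)|\le C|s| .
\end{equation}
The next lemma, proved in the Appendix, is the source of the resonance.

\begin{lem}\label{spec}
One can choose $h,\beta,y_*$ so that $\cN$ has a pole $s_1$ with $\re s_1>0$ and has no pole in $[0,\infty)$.
\end{lem}

We fix such a choice. For $\eta\ge0$ put $\langle\psi,\phi\rangle_\eta=\eta\int_0^Y\psi\phi+\psi(y_*)\phi(y_*)$. Given $T\ge2T_0>0$, we consider functions $\psi(X,y)$ such that
$$
\psi\in L_2(0,T;\cH),\qquad\eta\psi\in\Wo(0,T;L_2),\qquad q:=\psi(\cdot,y_*)\in\Wo(0,T),
$$
and such that, for all $\theta\in C_0^\infty(0,T)$ and $\phi\in\cH$,
\begin{equation}\label{M1}
\int_0^T\big[\theta'\langle\psi_X,\phi\rangle_\eta-\lambda\theta'\sM(\psi,\phi)+\theta\sB(\psi,\phi)\big]dX=t\,\phi(y_*)\int_{T-T_0}^T\theta\,dX .
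\end{equation}
For $\eta=0$ and $\phi\in\cH_*$ this is a parabolic equation for $\psi-q\phi_*$, with the pivot scalar product (\ref{mcl}). By the standard theory \cite[Chapter 3]{LM}, $\psi$ is then continuous in $X$ with values in $\Wo$, and is determined by $q$ and $\psi(0)$. When $\eta=0$ we require $\psi(0)=0$. Let $\cS^\eta_\lambda$ be the set of these pairs $(\psi,t)$, and let $\ell(\psi)=\int_0^{T_0}q\,dX$.

If $\eta>0$, we may by density use $e^{-\sigma X}\psi/V_h$ as a test function. Enlarging $s_0$ if necessary, we obtain for $\lambda\sigma\ge s_0$
\begin{equation}\label{wt}
\begin{aligned}
\int_0^Te^{-\sigma X}\big(\langle\psi_X,\psi_X\rangle_\eta&+\lambda\sigma\|\psi\|_{W^1_2}^2+\|\psi\|_{W^2_2}^2\big)dX\\
&\le C\int_0^Te^{-\sigma X}\big(\sigma^2\langle\psi,\psi\rangle_\eta+|tq|\mathbf 1_{(T-T_0,T)}\big)dX,
\end{aligned}
\end{equation}
with $C$ independent of $\eta,\lambda,\sigma,T$. The same holds for $\eta=0$ if $\psi_X\in L_2(0,T;\Wo)$, because the additional term at $X=T$ is nonnegative.

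\begin{lem}\label{cross}
There are $0<\lambda_-<\lambda_+$, $T$ and $T_0$ for which $\cS^0_\lambda$ crosses.
\end{lem}

\begin{proof}
A hat denotes the Laplace transform in $X$. Let $e^{-\sigma X}q\in\Wo(0,\infty)$ for large $\sigma$. Define $\psi[q]$ and $R$ by $\hat\psi=\hat q\,\Psi_{\lambda s}$ and $\hat R=\cN(\lambda s)\hat q$. By (\ref{Nb}) and the Paley--Wiener theorem, $\psi=\psi[q]$ is locally in $L_2(\cH)\cap W^1_2(\Wo)$, $R$ is locally in $L_2$, and
\begin{equation}\label{R}
\psi(0)=0,\qquad\psi(\cdot,y_*)=q,\qquad\lambda\sM(\psi_X,\phi)+\sB(\psi,\phi)=R\,\phi(y_*).
\end{equation}
Define the real function $\Phi_\lambda$ by
$$
\hat\Phi_\lambda(s)=\frac1{s^2-\cN(\lambda s)} .
$$
This is $s^{-2}+O(|s|^{-3})$ in a right half-plane. So $\Phi_\lambda$ is continuous and $\Phi_\lambda(X)=X+O(X^2)$, locally uniformly in $\lambda$. For $q=\Phi_\lambda$ we have $R=q''$ on $(0,\infty)$.

\emph{Large $\lambda$.} Suppose that $\Phi_\lambda(T)=0$ for some $T>0$. Then $(\psi[\Phi_\lambda],0)$ belongs to $\cS^0_\lambda$ on $(0,T)$. If $\lambda$ exceeds a constant independent of $T$, (\ref{wt}) with $\sigma=1$ forces $\psi=0$, which is false. Hence $\Phi_\lambda>0$ on $(0,\infty)$ for all large $\lambda$.

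\emph{Small $\lambda$.} The poles of $\hat\Phi_\lambda$ are the points $z/\lambda$ with $z^2=\lambda^2\cN(z)$. The function $z^2/\cN(z)$ vanishes at $s_1$, so for small $\lambda$ there is such a $z$ close to $s_1$. On the other hand $\cN(z)/z^2$ is bounded on the real half-line $z\ge\frac12\re s_1$, so for small $\lambda$ there is no such $z$ on this half-line. Thus the abscissa of convergence of $\hat\Phi_\lambda$ exceeds $\re s_1/(2\lambda)$ and is a regular point. By Landau's theorem \cite[Chapter II, \S5]{W}, the abscissa of convergence of the Laplace transform of a nonnegative function is a singular point. Therefore $\Phi_\lambda$ takes negative values.

Choose $\lambda_-<\lambda_+$ and $T$ with $\Phi_{\lambda_-}(T)<0<\Phi_{\lambda_+}(T)$. Then choose $T_0\le T/2$ so small that $J_\lambda=\int_0^{T_0}\Phi_\lambda>0$ for all $\lambda\in[\lambda_-,\lambda_+]$.

Let $(\psi,t)\in\cS^0_\lambda$, and extend $q$ by zero. By uniqueness for the parabolic problem, $\psi=\psi[q]$ on $(0,T)$. By (\ref{M1}) and (\ref{R}), $q''-R=-t\mathbf 1_{(T-T_0,T)}$ on $(0,T)$. Taking transforms, and noting that sources supported in $[T,\infty)$ do not affect $[0,T]$, we obtain
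$$
q=q'(0)\Phi_\lambda-t\,\Phi_\lambda*\mathbf 1_{(T-T_0,T)}\quad\mbox{on }[0,T].
$$
Consequently $\ell(\psi)=q'(0)J_\lambda$, and $q(T)=0$ means $tJ_\lambda=q'(0)\Phi_\lambda(T)$. If $\ell(\psi)=0$, then $q'(0)=t=0$ and $\psi=0$. Otherwise $t\,\ell(\psi)$ has the sign of $\Phi_\lambda(T)$.
\end{proof}

\subsection{Construction of the pipe}

We now fix $\eta$, $\delta$, $\varepsilon$ and $\gamma_0$, in this order. In each step we verify the compactness property stated at the beginning of the section. We omit the index of the sequence and pass to subsequences freely.

\medskip
\emph{Step 1: $\cS^\eta_\lambda$ crosses for small $\eta>0$.} Let $\eta\to0$. Inequality (\ref{wt}) with a fixed large $\sigma$ gives
$$
\eta\|\psi_X\|^2_{L_2}+\|q\|_{W^1_2}^2+\|\psi\|_{L_2(\cH)}^2\le C\big(\|q\|_{L_2}^2+t^2\big).
$$
We normalize by $\|q\|_{L_2}+|t|=1$. Then $q$ converges strongly in $L_2$, and the weak limit is a nonzero solution of (\ref{M1}) with $\eta=0$. It remains to check the initial condition. Passing to the limit in (\ref{wt}), we get for all large $\sigma$
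$$
\sigma\int_0^Te^{-\sigma X}\|\psi\|_{W^1_2}^2\,dX\le C\sigma^2\int_0^Te^{-\sigma X}q^2\,dX+Ce^{-\sigma T/2} .
$$
Since $q(X)^2=o(X)$ at $0$, the right side tends to zero as $\sigma\to\infty$. Hence $\psi(0)=0$. We fix such an $\eta$.

\medskip
\emph{Step 2: ribs.} For small $\delta>0$ choose a smooth function $r_\delta\ge0$ on $[0,Y]$ as follows. Take $8r_\delta^2$ to be $\eta$ plus a bump of mass one and width $\delta$ centred at $y_*$, and then cut $r_\delta$ off within distance $\delta/4$ of the ends. Thus $r_\delta\le C\delta^{-1/2}$ and $|r_\delta'|\le C\delta^{-2}$. Define $H=H_\delta$ by
$$
H^{-1/2}=h^{-1/2}+\delta^2r_\delta\sin(y/\delta^3).
$$
Then $H$ is constant near the ends, $H\to h$ uniformly, and $V_H\to V_h$ in $C^1$ by (\ref{Vh}). We have $\delta(H^{-1/2})'=r_\delta\cos(y/\delta^3)+O(\delta)$. Hence the measures $4\delta^2H'^2H^{-3}dy$ converge weakly to $\eta\,dy$ plus the unit mass at $y_*$. Moreover
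\begin{equation}\label{ribs}
\int_J\delta^2H'^2\ge c\delta\quad\mbox{for every interval $J$ of length $\delta$},\qquad\int_{|y-y_*|<\delta}\delta^2H'^2\ge c .
\end{equation}
Put $L=T/\delta$ and $Q=(0,L)\times(0,Y)$. Let $Q_-$ and $Q_+$ be the parts of $Q\cap\{y<y_*\}$ where $x<T_0/\delta$ and $x>L-T_0/\delta$, respectively. Define
$$
a_H(u,\varphi)=\int_QH\Big(\partial_yu_1\partial_y\varphi_1+\partial_xu_2\partial_x\varphi_2+2\partial_yu_2\partial_y\varphi_2+2\frac{H'^2}{H^2}u_2\varphi_2\Big)+\beta\int_Qu\cdot\varphi .
$$
Our second family consists of the pairs $(u,t)$ with $u=(u_1,u_2)\in W^1_2(Q)$, $u\cdot n=0$ and $\dv(Hu)=0$ which satisfy
\begin{align}
a_H(u,\varphi)+\frac\lambda\delta\int_QH\big(V_Hu_x\cdot\varphi+V_H'u_2\varphi_1\big)&=t\int_{Q_+}H\varphi_1,\label{M2}\\
a_H(u,u)+\frac\lambda\delta\int_QHV_H'u_2u_1&\le t\int_{Q_+}Hu_1 .\label{M2e}
\end{align}
Here the test fields are $\varphi=(\theta k,\,-\theta_xH^{-1}\int_0^yHk)$, with $\theta\in C_0^\infty(0,L)$, $k\in C^\infty[0,Y]$ and $\int Hk=0$. The functional is $\ell(u)=\delta\int_{Q_-}Hu_1$. We claim that this family crosses for small $\delta$.

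Use $X=\delta x$, and take all norms with respect to $dX\,dy$. The function $\psi=\int_0^yHu_1$ vanishes on the whole boundary, and $Hu_2=-\delta\psi_X$. Normalize by $\|u_1\|_{L_2}+|t|=1$, and put $\mathcal D=\delta a_H(u,u)$. On each interval $J$ of length $\delta$, (\ref{ribs}) and Poincar\'e's inequality give
$$
\int_Ju_2^2\le C\delta^2\int_J\big((\partial_yu_2)^2+H'^2u_2^2\big).
$$
So $\|\psi_X\|_{L_2}^2\le C\mathcal D$. By (\ref{M2e}), $\mathcal D\le C(1+\|\psi_X\|_{L_2})$, and therefore $\mathcal D\le C$.

It follows that $\psi$ converges weakly in $\Wo$ of the rectangle and strongly in $L_2$, and that $u_1$ converges weakly in $L_2(0,T;W^1_2)$. The identity $\int Hu_1^2=-\int\psi\,\partial_yu_1$ shows that $u_1$ converges strongly in $L_2$. The limit pair is thus nonzero, and the limit of $\psi$ lies in $L_2(0,T;\cH)$. The average of $\psi$ over $|y-y_*|<\delta$ with the weight $H'^2$ is bounded in $\Wo(0,T)$ by (\ref{ribs}). It differs from $\psi(\cdot,y_*)$ by $O(\delta)$ in $L_2$. Hence the limit satisfies $q\in\Wo(0,T)$. Also $\ell(u)=\int_0^{T_0}\psi(X,y_*)\,dX$ converges.

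Given a smooth $\phi\in\cH$ and $\theta=\theta(X)$, use in (\ref{M2}) the function $k=\phi'/h-c_\delta$, where the constant $c_\delta\to0$ makes $\int Hk=0$. Put $\phi_\delta=\int_0^yHk$, so that $\phi_\delta\to\phi$ uniformly and $\varphi_2=-\delta\theta'\phi_\delta/H$. Multiply (\ref{M2}) by $\delta$. The terms of $a_H$ containing $\varphi_1$ tend to $\int\theta\,\sB(\psi,\phi)$. The convective terms containing $\varphi_1$ equal
$$
-\lambda\iint\theta'(V_H\psi_y-V_H'\psi)k\ \longrightarrow\ -\lambda\int\theta'\sM(\psi,\phi).
$$
After an integration by parts in $X$, the third and fourth terms of $a_H$ equal
$$
-2\delta^2\iint\theta''H\Big[\Big(u_1-\frac{H'\psi}{H^2}\Big)\Big(k-\frac{H'\phi_\delta}{H^2}\Big)+\frac{H'^2}{H^4}\psi\phi_\delta\Big]
=-\iint\frac{4\delta^2H'^2}{H^3}\,\theta''\psi\phi_\delta+O(\delta).
$$
The function $\int\theta''\psi\,dX$ is bounded in $W^1_2(0,Y)$, so it converges uniformly. The last expression therefore tends to $\int\theta'\langle\psi_X,\phi\rangle_\eta$. The remaining terms contain $u_2$ and $\varphi_2$ and are $O(\delta)$, the convective one after an integration by parts. So the limit satisfies (\ref{M1}), and the claim follows. We fix $\delta$.

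\medskip
\emph{Step 3: a thin cross-section.} Take a smooth bounded convex domain in the $(y,z)$ plane whose part in $0\le y\le1$ is $|z|<1$. Let $K$ be its part in $y<0$. Let $\Omega_0$ be the strip $\{0\le y\le Y,\ |z|<\varepsilon H(y)\}$, closed at each end by a cap similar to $K$. This is a smooth simply connected domain. Put $f_0=\varepsilon\beta$ and $V=(\lambda/\delta)V_\varepsilon$, where
$$
-\Delta V_\varepsilon=\beta\ \mbox{ in }\Omega_0,\qquad\partial_nV_\varepsilon+\varepsilon\beta V_\varepsilon=0\ \mbox{ on }\partial\Omega_0 .
$$
This is the profile (\ref{pois}), with $U$ proportional to $\lambda$. Set
$$
F_0=\mathbf 1_{\{x>L-T_0/\delta,\ y<y_*\}}e_1,\qquad\ell(u)=\frac\delta{2\varepsilon}\int_{\{x<T_0/\delta,\ y<y_*\}}u_1 .
$$
The third family consists of the pairs with $u\in\cV$, $\dv u=0$ and
\begin{align}
a(u,\varphi)+\int_\Omega\big(Vu_x\cdot\varphi+(u_\perp\cdot\nabla V)\varphi_1\big)&=t\int_\Omega F_0\cdot\varphi,\label{M3}\\
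a(u,u)+\int_\Omega(u_\perp\cdot\nabla V)u_1&\le t\int_\Omega F_0\cdot u,\label{M3e}
\end{align}
for all solenoidal $\varphi\in\cV$ vanishing near both ends. We claim that it crosses for small $\varepsilon$.

For solenoidal fields, (\ref{korn}) reads
\begin{equation}\label{asol}
a(u,u)=\|\nabla_\perp u_1\|^2+\|\partial_xu_\perp\|^2+2\|\D_\perp u_\perp\|^2+\varepsilon\beta\int_{\Gamma_0}|u|^2 .
\end{equation}
A planar field $Z$ tangent to $\partial\Omega_0$ satisfies $\int|\nabla Z|^2\le2\int|\D Z|^2+\oint|\varkappa||Z|^2$, where $\varkappa$ is the curvature. On the long sides $|\varkappa|\le C\varepsilon$, so the friction term in (\ref{asol}) controls this part of the boundary integral. No nonzero rigid motion is tangent to the curved boundary of $K$. By Korn's inequality on $K$ and scaling, the part coming from a cap is at most $C\int_{\rm cap}|\D Z|^2$. Integration along the segments parallel to the $z$ axis gives $\int|Z|^2\le C\varepsilon\oint|Z|^2+C\varepsilon^2\int|\partial_zZ|^2$, also for scalar functions. As $\partial_xu_1=-\dv_\perp u_\perp$, we conclude that
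\begin{equation}\label{thin}
\|u\|_1^2\le Ca(u,u)\quad\mbox{uniformly in }\varepsilon .
\end{equation}

Stretch the domain by $z=\varepsilon\tilde z$, keeping the components of $u$. The stretched cross-sections are uniformly Lipschitz, since they are convex near their ends. They contain the fixed domain $S=\{0<y<Y,\ |\tilde z|<H\}$, and the area of the caps tends to zero.

Testing the equation for $V_\varepsilon$ with $V_\varepsilon$ shows that $V_\varepsilon$ and its unstretched gradient are bounded in $L_2$ of the stretched section. So the limit of $V_\varepsilon$ on $S$ does not depend on $\tilde z$. Test functions of $y$ alone identify it as $V_H$.

Normalize $(u,t)$ so that $|t|$ and the $L_4$ norm of $u$ on the stretched domain add up to one. By (\ref{M3e}) and (\ref{thin}), $u$ and its unstretched gradient are bounded in $L_2$ there, and so $u$ is bounded in $L_6$. Hence $u$ converges on $(0,L)\times S$ weakly in $W^1_2$ and strongly in $L_4$, while its $L_4$ norm on the caps tends to zero. The limit pair is nonzero, and the limit field does not depend on $\tilde z$.

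On the long sides $u_3=\pm\varepsilon H'u_2$. This shows that the limit of $u_3$ is zero, and that the average of $\partial_zu_3$ across the strip tends to $H'u_2/H$. Passing to the limit in $\int u\cdot\nabla\phi=0$, for arbitrary smooth $\phi(x,y)$, gives $\dv(Hu)=0$ and $u\cdot n=0$ on $\partial Q$. Divide (\ref{M3e}) by $2\varepsilon$. Formula (\ref{asol}), lower semicontinuity, Jensen's inequality and the strong convergence in $L_4$ give (\ref{M2e}).

To obtain (\ref{M2}), let $\theta,k$ be as there. Extend $k$ to the caps by constants and subtract its mean over $\Omega_0$, which is $O(\varepsilon)$. Call the result $k_\varepsilon$. Let $2\varepsilon H(y)\zeta(y)$ be the integral of $k_\varepsilon$ over the part of $\Omega_0$ to the left of $y$. On the strip put $Z=(\zeta,z\zeta H'/H)$. Fix a field in $W^1_2(K)$ which has divergence one, is tangent to the curved boundary, and is a constant normal vector on the straight side. Continue $Z$ to the caps by rescaled multiples of this field.

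Then $Z\in W^1_2(\Omega_0)$ is tangent to $\partial\Omega_0$, $\dv Z=k_\varepsilon$, and the $W^1_2$ norm of $Z$ on the caps is $O(\varepsilon)$. Use $\varphi=(\theta k_\varepsilon,-\theta_xZ)$ in (\ref{M3}) and divide by $2\varepsilon$. The contribution of the caps tends to zero. On the strip $\varphi_3$, $\partial_x\varphi_3$ and $\partial_y\varphi_3$ are $O(\varepsilon)$, while $\partial_z\varphi_1=\partial_z\varphi_2=0$ and $\partial_z\varphi_3=H'\varphi_2/H$. By the polarized form of (\ref{asol}) the limit is (\ref{M2}). The claim follows, and we fix $\varepsilon$. This determines $\Omega$, $f_0$, and the fluxes $U_\pm$ corresponding to $\lambda_\pm$.

\medskip
\emph{Step 4: small Mach number.} The last family consists of the solutions of $\mathcal A_Uu=tF_0$, with the same $\ell$. Let $\gamma\to\infty$, and let $f_{in}\ge\frac12\max V_{U_+}$ and $f_{out}\ge0$ vary arbitrarily along the sequence. Normalize by $\|u\|+|t|=1$. The boundary terms in (\ref{ene}) are nonnegative, so $u$ is bounded in $W^1_2$ and $w$ is bounded in $L_2$.

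Dividing the equation by $\gamma$, we see that the weak limit of $w$ is constant. It equals $-V^{-1}\int_0^x\dv u$ for the limit $u$, so it vanishes and $\dv u=0$. For the test fields of (\ref{M3}) the pressure and the friction at the ends do not contribute. Thus the limit satisfies (\ref{M3}). It satisfies (\ref{M3e}) by (\ref{ene}) and lower semicontinuity, and it is nonzero. Hence there is $\gamma_0$ such that the last family crosses for all $\gamma\ge\gamma_0$ and all such $f_{in},f_{out}$.

\subsection{Proof of Theorem \ref{t2}}

By Step 4, Lemma \ref{linear}(b) applies with $I=[U_-,U_+]$. Let $t_0(U)$ be the value of $t$ in the solution of $\mathcal A_Uu=tF_0$, $\ell(u)=1$. Then $t_0(U_-)<0<t_0(U_+)$.

Consider (\ref{sys}) with $u_0=0$, $w_{in}=0$ and $F=ge_1+tF_0$, where $t$ is unknown, together with the condition $\ell(u)=\omega$. The only new nonlinear term is $twF_0$. So the argument of Section 4, with Lemma \ref{linear}(b), gives for small $\omega$ and all $U\in I$ a solution $(u,w,t(U,\omega))$ of size $O(|\omega|)$. It is unique in a ball of fixed radius. By uniqueness and compactness, $t(U,\omega)$ is continuous in $U$. Dividing the system by $\omega$ and passing to the weak limit, we find
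\begin{equation}\label{tt}
t(U_j,\omega_j)/\omega_j\to t_0(U)\quad\mbox{whenever }U_j\to U,\ 0\ne\omega_j\to0 .
\end{equation}
Thus for small $\omega\ne0$ the function $t(\cdot,\omega)$ has opposite signs at $U_-$ and $U_+$, and it vanishes at some $U(\omega)$. The corresponding solution has exactly the data of the Poiseuille flow with flux $U(\omega)$. It differs from that flow because $\ell(u)=\omega\ne0$. Take $\omega_j\to0$ such that $U(\omega_j)$ converges, and call the limit $U_*$. By (\ref{tt}), $t_0(U_*)=0$, so $U_*\in(U_-,U_+)$. This proves (i).

If (ii) failed, there would be solutions of size $O(|t_j|)$ for a sequence $0\ne t_j\to0$. Dividing by $t_j$ and passing to the weak limit, we would obtain $u\in\cV$ with $\mathcal A_{U_*}u=F_0$. But every solution of $\mathcal A_{U_*}u=tF_0$ has $t=t_0(U_*)\ell(u)=0$. \qed

\section{Appendix}

\emph{Proof of Lemma \ref{spec}.} We first produce a pole in the right half-plane, and then decrease $\beta$ to remove the real poles.

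\emph{Step 1: three chambers.} Use the variable $\tau$ with $dy=h\,d\tau$. We prescribe $h$ as a function of $\tau\in[0,2]$, and let $y_*$ correspond to $\tau=3/2$. Put $u=\psi'/h$, $k=\phi'/h$, $dm=h^2d\tau$ and $db=\beta h\,d\tau$. Then $\psi(\tau)=\int_{[0,\tau]}u\,dm$, and $\cH$ corresponds to $\{u\in W^1_2(0,2):\int u\,dm=0\}$. Replacing $V_h$ by $V=V_h/\beta$ only multiplies $s$ by a positive number. After this change
$$
\sB=\int u_\tau k_\tau\,d\tau+\int uk\,db,\qquad\sM=\int Vuk\,dm-\int\psi V_\tau k\,d\tau,
$$
and $V$ is determined by $\int V_\tau k_\tau\,d\tau+\int Vk\,db=\int k\,dm$ for all $k\in W^1_2(0,2)$.

Let $(m_0,m_1,m_2)=(1,14,5)$ and $(b_0,b_1,b_2)=(5,2,1)$. Take $\beta=j$. Let $h=jm_i/b_i$ on an interval of length $b_i^2/(j^2m_i)$ containing the node $i=0,1,2$, and let $h=j^{-2}$ elsewhere. Smooth $h$, keeping it positive and constant near the ends, with an error at most $j^{-2}$ in $L_2$. As $j\to\infty$, the measures $m$ and $b$ converge weakly to the measures with atoms $m_i$ and $b_i$ at the nodes.

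The embedding $W^1_2\subset C[0,2]$ is compact. Hence $V$ converges in $W^1_2$, and the forms $\sB,\sM$ and the functionals $\int u\,dm$, $\psi(3/2)$ converge in norm. The limit of $V$ is piecewise affine with nodal values $(1,5,5)$. Indeed, the three nodal equations read $-4+5=1$, $4+10=14$ and $5=5$.

In the limit problem, piecewise affine test functions $k$ give a closed system for the nodal values $u_i$, with
\begin{align*}
\sB&=(u_1-u_0)(k_1-k_0)+(u_2-u_1)(k_2-k_1)+5u_0k_0+2u_1k_1+u_2k_2,\\
\sM&=u_0k_0+70u_1k_1+25u_2k_2-2u_0(k_0+k_1).
\end{align*}
Test functions vanishing at the nodes then determine $u$ between the nodes uniquely. The constraint $u_0+14u_1+5u_2=0$ has the basis $e=(14,-1,0)$, $e'=(0,5,-14)$, for which $\psi(3/2)$ equals $0$ and $70$. For $\mathsf P=s\sM+\sB$ we compute
$$
\mathsf P(e,e)=1208-98s,\qquad\mathsf P(e,e')=-104-490s,\qquad\mathsf P(e',e)=-104-350s .
$$
So the limit of (\ref{N}) is uniquely solvable for $s\ne1208/98$, and
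$$
4900\,\cN(s)=\mathsf P(e',e')-\frac{(104+490s)(104+350s)}{1208-98s} .
$$
This function has a nonzero residue at $1208/98>0$. The approximating functions $\cN$ converge to it uniformly on a small circle around that point. For large $j$ they therefore have a pole in $\re s>0$. We fix such $h$ and $y_*$, and write $\beta_1=j$.

\emph{Step 2: the first crossing.} Return to the normalization (\ref{Vh}) and let $\beta$ vary. The profile $V_h$ is analytic in $\beta>0$. By a local finite dimensional reduction, $\cN(s,\beta)$ is a meromorphic function of two variables. Its denominator does not vanish identically in $s$ for any $\beta>0$, because (\ref{N}) is uniquely solvable at $s=0$. Write $\cN$ locally as a quotient of coprime holomorphic functions, and let $\mathcal Z$ be the closed set where the denominator vanishes. The common zeros of the numerator and the denominator are isolated. So for all but countably many $\beta$, every point of the slice $\mathcal Z_\beta$ is a pole of $\cN(\cdot,\beta)$.

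Let $\mathcal O$ be the set of $\beta>0$ for which $\mathcal Z_\beta$ meets $\re s>0$. It is open by Hurwitz's theorem, and it contains $\beta_1$. By (\ref{sect}), for $\beta\le\beta_1+1$ all points of $\mathcal Z_\beta$ with $\re s\ge0$ satisfy $0<|s|\le s_0$.

As $\beta\to0$, $V_h$ tends in $C^1$ to a positive constant. In the limit $\sM$ is symmetric and positive, and $\sB$ is still coercive. Thus for small $\beta$ the real part of $(s\sM+\sB)(\psi,\bar\psi)$ is coercive whenever $\re s\ge0$ and $|s|\le s_0$. It follows that $\beta_0=\inf\mathcal O$ is positive.

Since $\mathcal O$ is open, $\beta_0\notin\mathcal O$. Hence $\mathcal Z_{\beta_0}$ does not meet $[0,s_0]$, and the same is true of $\mathcal Z_\beta$ for $\beta$ near $\beta_0$. Any $\beta\in\mathcal O$ close to $\beta_0$ and outside the countable exceptional set has the required properties. \qed

\end{document}
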